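\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Exact Time-Time Correlations of a One Dimensional Deterministic Sandpile Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By writing the limit cycle in terms of a sum-of-digits function in an algebraic base, we obtain the time-time correlation functions of a deterministic sandpile model for every toppling size $N$. The power spectrum is an explicit product. The power law decay expected by Chang, Lee and Tzeng does not occur. In the infinite system, the absolute value of the slope autocorrelation, averaged over times up to $T$, lies between $c/\ln T$ and $C/(\ln T)^{\gamma}$. We also show that all local correlations tend to zero when $N\geq3$, and that they fail to do so when $N=2$.
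\end{abstract}
\maketitle

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{BTW} proposed sandpiles as driven systems which develop long range correlations in space and time without tuning. Much is now known exactly about their stationary states, largely through the method of Dhar \cite{Dhar}. Far less is known about the correlation between two states separated by many avalanches, even in one dimension.

The model studied here has heights $h_1,\dots,h_L$, with $h_i=0$ for $i>L$, and slopes $\sigma_i=h_i-h_{i+1}$. An integer $N\geq2$ is fixed. At each time step one grain is added at site 1. A site with $\sigma_i>N$ topples by giving one grain to each of the sites $i+1,\dots,i+N$, and grains sent beyond $L$ are lost \cite{Kad}. The step ends when no site can topple. The system eventually enters a unique limit cycle, which has $N^L$ states \cite{LLT}.

Lee, Liang and Tzeng \cite{LLT} described this cycle and solved the case $N=2$; see also Refs.~\cite{LT,Speer}. The case $N=3$ was treated in Ref.~\cite{CCL}. Chang, Lee and Tzeng \cite{CLT} then found the equal time correlations for all $N$ with a transfer matrix. They left the time-time correlation function open and expected it to follow a power law. Later work by Perrot and R\'emila \cite{PR} concerns the wave patterns of the pile grown on an empty half line. The closest calculation of time correlations known to us is that of Yadav, Ramaswamy and Dhar \cite{YRD}, who solved a different, randomly driven model by means of ternary digits.

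In this paper we solve the problem left open in Ref.~\cite{CLT}. A local observable is a real function of $\sigma_1,\dots,\sigma_i$ for some fixed $i$. For two such observables put
\[
G^L_{gf}(t)=\langle g(0)f(t)\rangle-\langle g\rangle\langle f\rangle ,
\]
where $\langle\cdots\rangle$ is the average over the limit cycle. Throughout, $c$, $C$ and $\gamma$ are positive constants which depend only on $N$ and the observables, and which may change from line to line. We prove the following.
\begin{enumerate}
\item $G^L_{gf}(t)$ is given exactly by Eqs.~(\ref{spec}) and (\ref{fhat}), and also by Eq.~(\ref{time}). It has a limit $G_{gf}(t)$ as $L\to\infty$.
\item For every $N\geq2$, every site $i$ and all large $T$,
\begin{equation}
\frac{c}{\ln T}\leq\frac1T\sum_{0\leq t<T}|G_{\sigma_i\sigma_i}(t)|\leq\frac{C}{(\ln T)^{\gamma}} .\label{main}
\end{equation}
The upper bound holds for all local $f$ and $g$. The lower bound excludes decay like any power of $t$.
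\item For $N\geq3$, all local $f,g$ and all large $t$,
\begin{equation}
|G_{gf}(t)|\leq C(\ln\ln t)^{-\gamma}.\label{mix}
\end{equation}
\item For $N=2$ and $t_k=(2\cdot4^k+1)/3$,
\begin{equation}
\lim_{k\to\infty}G_{gf}(t_k)=\tfrac23G_{gf}(0)+\tfrac13G_{gf}(1).\label{nomix}
\end{equation}
In particular, the autocorrelation of a local observable of positive variance does not tend to zero.
\end{enumerate}
We take from earlier work the description of the limit cycle recalled below and, for Eq.~(\ref{mix}), a bound on linear forms in logarithms.

\section{Digit representation of the limit cycle}

For $L>N$ the states of the cycle, called allowed states, are those with the following properties \cite{LLT,CLT}:
\begin{enumerate}
\item $0\leq\sigma_i\leq N$ for all $i$.
\item Any $N$ consecutive sites include one of slope $N$.
\item $\sigma_{L-l}=N$ for some $l$ with $1\leq l\leq\sigma_L$.
\end{enumerate}
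The \emph{label} $d_0\in\{0,\dots,N-1\}$ of a state is the number of sites before the first slope $N$. The quantum number of Ref.~\cite{CLT} is $N-d_0$, and it is shown there that each label belongs to $N^{L-1}$ states.

We always take $L-i>N$. Deleting the first $i$ sites leaves an allowed state, the \emph{tail}, whose label we call $d_i$. We call $(\sigma_1,\dots,\sigma_i;d_i)$ the \emph{head}. Any tail with label $d_i$ can follow a given head. Hence the $N^{i+1}$ heads are equally probable, and they are generated as follows, with all choices uniform in $\{0,\dots,N-1\}$. First choose $d_0$. If $d_{j-1}>0$, choose $\sigma_j$ and put $d_j=d_{j-1}-1$. If $d_{j-1}=0$, put $\sigma_j=N$ and choose $d_j$.

\subsection{Digits and carries}

Let $\phi_0=0$, $\phi_j=1+x+\dots+x^{j-1}$, $\phi=\phi_N$, and
\[
Q=N+(N-1)x+\dots+x^{N-1},\qquad q=Q(1)=N(N+1)/2 .
\]
Then $x\phi-N=(x-1)Q$. Let $M$ be the ring of integer polynomials modulo $(x-1)Q$, and $\Lambda$ the ring modulo $Q$. In $M$ we have $x\phi=N$ and $xQ=Q$, and the value $W(1)$ is well defined.

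The roots $\mu$ of $Q$ are the reciprocals of the $\lambda_m$ of Ref.~\cite{CLT}. They satisfy $\mu+\dots+\mu^N=N$ and $\mu\neq1$, so $|\mu|>1$. They are simple, because the derivative of
\begin{equation}
(x-1)^2Q=x^{N+1}-(N+1)x+N\label{tri}
\end{equation}
vanishes only on the unit circle. Put $\rho=\min|\mu|$ and $\|W\|=\max_\mu|W(\mu)|$. Only finitely many elements of $\Lambda$ have $\|W\|$ below a given bound.

Since $Q(0)=N$ and $Q'(0)=N-1$, Hensel's lemma gives a root $\alpha$ of $Q$ in the ring $\Z_N$ of $N$-adic integers, with $\alpha\equiv0\pmod N$. The numbers $\phi(\alpha)$ and $1-\alpha$ are units, and $\alpha\phi(\alpha)=N$. An element $W$ of $M$ or $\Lambda$ is divisible by $x^k$ exactly when $W(\alpha)$ is divisible by $N^k$. For $k=1$ this follows from $x\phi=N$, and the rest is induction. The quotient is unique, and $\Lambda/x^k\Lambda=\Z/N^k$.

Every $y\in\Z_N$ has a unique expansion $y=\sum_{k\geq0}\epsilon_k(y)\alpha^k$ with $0\leq\epsilon_k<N$. The symbols $\Prob$ and $\E$ refer to the uniform measure on $\Z_N$, under which the digits are independent and uniform. A $k$-cylinder is a residue class modulo $N^k$. We put $s_n(y)=\sum_{k<n}\epsilon_k(y)$, and we abbreviate $y+W(\alpha)$ to $y+W$.

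For an integer polynomial $\tau=\sum\tau_kx^k$, the digits of $\tau(\alpha)$ follow from the carry rule
\begin{equation}
\tau_k+r_{k-1}+\dots+r_{k-N}=\epsilon_k+Nr_k ,\label{carry}
\end{equation}
with integers $r_k$ that vanish for $k<0$. Indeed, this rule changes $\tau$ by a multiple of $x\phi-N$. Summing over $k<n$ gives
\begin{equation}
\tau(1)-s_n(\tau(\alpha))=\sum_{k\geq n}\tau_k+\sum_{l=1}^N(N+1-l)\,r_{n-l}.\label{sum}
\end{equation}
For $W\in M$ define
\[
\Delta_n(y,W)=W(1)-s_n(y+W)+s_n(y).
\]
Then
\begin{equation}
\Delta_n(y,W+W')=\Delta_n(y,W)+\Delta_n(y+W,W'),\qquad \E\Delta_n(y,W)=W(1).\label{coc}
\end{equation}
Apply Eq.~(\ref{sum}) to $\tau=\sum_{k<n}\epsilon_k(y)x^k+W$. If $W$ has nonnegative coefficients, all $r_k\geq0$. If $W=\phi$, induction shows that the left side of Eq.~(\ref{carry}) is at most $2N-1$, so all $r_k\leq1$. Thus, for $n\geq N$,
\begin{equation}
\Delta_n(y,W)\geq0\ \text{ if $W$ has nonnegative coefficients},\qquad \Delta_n(y,\phi)\leq q .\label{mono}
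\end{equation}

\subsection{The time evolution}

Put $n=L-1$ and $\cA_n=(\Z/N^n)\times\Z$. A polynomial $W$ defines the point $(W(\alpha),W(1))$ of $\cA_n$, which we also call $W$. Let
\[
\cH=\{(y,m)\in\cA_n:\ m-s_n(y)\geq N\},\qquad Z_\sigma=\sum_{i=1}^L(\sigma_i-1)x^{i-1}.
\]
Adding $W$ to a point raises $m-s_n(y)$ by $\Delta_n(y,W)$. So $\cH$ is stable under adding polynomials with nonnegative coefficients.

For an allowed state and $0\leq j\leq N$ we claim that
\begin{equation}
Z_\sigma+\phi_j\in\cH\iff d_0<j .\label{key}
\end{equation}
Take $\tau=Z_\sigma+\phi_j$. Then $\tau_k=\sigma_{k+1}$ for $k<j$, and $\tau_k=\sigma_{k+1}-1$ for $j\leq k\leq n$. The right side of Eq.~(\ref{sum}) is $\sigma_L-1+\sum_l(N+1-l)r_{n-l}$.

If $d_0\geq j$, every $\tau_k$ is less than $N$. Hence every $r_k\leq0$, and this quantity is less than $N$.

If $d_0<j$, we show by induction on $k<n$ that the left side of Eq.~(\ref{carry}) is at least $\sigma_{k+1}$. This gives $r_k\geq0$, and $r_k\geq1$ when $\sigma_{k+1}=N$. For $k<j$ the step is immediate. For $k\geq j$, one of the sites $\max(1,k-N+1),\dots,k$ has slope $N$, and its carry makes up for the missing unit. Property 3 now gives $r_{n-l}\geq1$ for some $l\leq\sigma_L$, so the quantity is at least $N$. This proves Eq.~(\ref{key}).

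Call $Z$ a \emph{boundary point} if $Z\notin\cH$ and $Z+\phi\in\cH$. Every $Z_\sigma$ is one. Along a line $Z+u\phi$, $u\in\Z$, the quantity $m-s_n(y)$ is nondecreasing and runs from $-\infty$ to $\infty$. So each line contains exactly one boundary point.

The map $(y,m)\mapsto m-\alpha y$ from $\cA_n$ onto $\Z/N^L$ has kernel $\Z\phi$, so it labels the lines. Its value at $Z_\sigma$ is
\[
(1-\alpha)\sum_{i=1}^Lh_i\alpha^{i-1}+\text{const}\pmod{N^L}.
\]
The sum is a toppling invariant of the kind used in Refs.~\cite{Dhar,LT}. A toppling leaves it unchanged because $\alpha+\dots+\alpha^N=N$, and each added grain raises it by one. The cycle therefore visits each of the $N^L$ lines once.

We conclude that \emph{the allowed states are in one-to-one correspondence with the boundary points}, and that
\begin{equation}
Z(t)=Z(0)+t-u\phi ,\label{evol}
\end{equation}
where $u$ is the least integer for which the right side is outside $\cH$. By Eq.~(\ref{mono}), $0\leq u\leq t$. The states with label $d$ are the points with $Z+\phi_d\notin\cH$ and $Z+\phi_{d+1}\in\cH$.

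\subsection{The infinite system}

For $W\in M$ and $y\in\Z_N$, define the pending carry $[W]_k\in M$ by
\begin{equation}
W=\sum_{l<k}\bigl(\epsilon_l(y+W)-\epsilon_l(y)\bigr)x^l+x^k[W]_k .\label{chain}
\end{equation}
It depends only on the first $k$ digits of $y$, and $\Delta_k(y,W)=[W]_k(1)$. It obeys the same addition rule as $\Delta_k$. If $W=a+xW'$ with $0\leq a<N$, then
\begin{equation}
[W]_1=W'\ \text{ if }\epsilon_0<N-a,\qquad [W]_1=W'+\phi\ \text{ otherwise}.\label{step}
\end{equation}
Each later step applies this rule with the next digit. A similar contraction with rounding is used in Ref.~\cite{PR}.

We say that $W$ is \emph{absorbed} at step $k$ if $[W]_k\in\Z Q$. Since $xQ=Q$, the carry then stays fixed, and $\Delta_n(y,W)$ has one value $\Delta(y,W)\in q\Z$ for all $n\geq k$.

Every element of $\Lambda$ has a finite expansion in powers of $x$ with digits $0,\dots,N-1$, as in Kov\'acs's theorem on canonical number systems \cite{Kov}. To see this, add a multiple of $Q$ to obtain a representative $W$ with nonnegative coefficients. Equation~(\ref{mono}) gives $s_n(W(\alpha))\leq W(1)$ for all $n$, so only finitely many digits are nonzero. The remainder is divisible by every $x^k$, and it vanishes in $\Lambda$ because $\rho>1$.

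Equation~(\ref{chain}) gives $\|[W]_k\|\leq\rho^{-k}\|W\|+C$. After $O(\ln(2+\|W\|))$ steps the carry thus stays in a fixed finite subset of $\Lambda$. By the preceding paragraph, a run of zero digits of some fixed length absorbs every element of this subset. Hence
\begin{equation}
\Prob(W\text{ is not absorbed at step }k)\leq C(1+\|W\|)^Ce^{-ck}.\label{abs}
\end{equation}
We discard the null set of $y$ for which some $W$ is never absorbed. What remains is invariant under adding any $W$ and under deleting the first digit.

By Eqs.~(\ref{coc}) and (\ref{mono}), $\Delta(y,\phi)$ is $0$ or $q$, and the set
\[
K=\{y:\Delta(y,\phi)=q\}
\]
has probability $N/q$. There are $\Delta_n(y,\phi)$ boundary points with first coordinate $y$. So in the cycle $y$ has density $\Delta_n(y,\phi)/N\leq q/N$, and this equals $(q/N)1_K(y)$ once $\phi$ is absorbed. A boundary point has $N-q\leq m-s_n(y)<N$. If $W$ is absorbed at step $n$, it follows that
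\begin{equation}
Z+W\in\cH\iff\Delta(y,W)>0 .\label{sign}
\end{equation}

We can now read the slopes from $y$. By Eqs.~(\ref{key}) and (\ref{sign}), $\sigma_1=N$ when $\Delta(y,1)>0$. Otherwise $\sigma_1$ is the residue of $y+1$ modulo $N$. The tail has first coordinate $(y+1-\sigma_1)/\alpha$, and we repeat. Reading $i$ slopes involves only finitely many carries. A local observable thus becomes a bounded function $f(y)$ on $K$, which we extend by zero. Equation~(\ref{abs}) gives the following property.

\begin{quote}
(R) Apart from a family of $k$-cylinders of total probability at most $Ce^{-ck}$, the functions $f$ and $1_K$ are constant on each $k$-cylinder. On these cylinders $f$ gives the value of the observable in every system with $n\geq k$.
\end{quote}

The set $K$ contains a cylinder and $\phi(\alpha)$ is a unit. So the sequence $y+u\phi$ visits $K$ with uniformly bounded gaps. The quantity $\Delta(y,u\phi)$ increases by $q$ just after each visit and is otherwise constant. For each $j\in q\Z$ there is therefore exactly one $u$ with $y+u\phi\in K$ and $\Delta(y,u\phi)=-j$, and it obeys $|u|\leq C(1+|j|)$. With this $u$ put
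\[
F(y,j)=f(y+u\phi).
\]

Suppose that the relevant carries are absorbed. By Eq.~(\ref{sign}), $Z+W$ is a boundary point exactly when $\Delta(y,W)=0$ and $y+W\in K$. Equations~(\ref{coc}) and (\ref{evol}) then show that the value of $f$ at time $t$ is $F(y+W,\Delta(y,W))$, for any $W\in t+\Z\phi$. Subtracting a constant, we may assume $\langle f\rangle=0$. We obtain
\begin{gather}
G_{gf}(t)=\frac qN\,\E\bigl[g(y)\,F(y+W,\Delta(y,W))\bigr],\qquad W\in t+\Z\phi,\label{inf}\\
|G^L_{gf}(t)-G_{gf}(t)|\leq C(1+t)^Ce^{-cL}.\label{conv}
\end{gather}
For the error bound, apply Eq.~(\ref{abs}) at step $n$ to $\phi$ and to $t-u\phi$ with $-1\leq u\leq t$. Apply (R) with $k=n$ at $y$ and at the points $y+t-u\phi$. Outside the union of the exceptional sets, the finite and the infinite system have the same density and the same integrand.

\section{The time-time correlation function}

\subsection{Power spectrum}

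For a character $\chi$ of $\Z/N^L$ put
\[
\psi(y,m)=\chi(m-\alpha y),\qquad\zeta=\chi(1),\qquad z_l=\psi(x^l)=\chi(1-\alpha^{l+1}).
\]
Equation~(\ref{evol}) gives $\psi(Z(t))=z_0^t\psi(Z(0))$. The functions $\psi(Z_\sigma)$ are thus the Fourier modes of the cycle, and
\begin{equation}
G^L_{gf}(t)=\sum_{\chi\neq1}\hat g(\chi)\,\overline{\hat f(\chi)}\,z_0^{\,t},\qquad\hat f(\chi)=\langle f\,\psi(Z_\sigma)\rangle .\label{spec}
\end{equation}

Let $f$ be a function of the head. Write $Z_\sigma=Y+x^iZ'$, where $Y=\sum_{l\leq i}(\sigma_l-1)x^{l-1}$ and $Z'=(y,m)\in\cA_{n-i}$ represents the tail. For tails with label $d$ and given $y$, the coordinate $m$ runs over
\[
N+s_{n-i}(y+\phi_{d+1})-(d+1)\leq m<N+s_{n-i}(y+\phi_d)-d .
\]
We sum $\psi(x^iZ')=\zeta^m\bar\chi(\alpha^{i+1}y)$ over this interval. In the two resulting terms we take $y+\phi_{d+1}$ and $y+\phi_d$ as new variables. The sum over $y$ then factorizes over the digits, and the result is
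\[
\frac{\zeta^N}{1-\zeta}\,\bigl[\bar\psi(x^i\phi_{d+1})-\bar\psi(x^i\phi_d)\bigr]\prod_{l=i}^{L-2}ND(z_l),\qquad D(z)=\frac1N\sum_{a=0}^{N-1}z^a .
\]
Summing over the heads gives
\begin{equation}
\hat f(\chi)=A_f\,\frac{\zeta^N}{1-\zeta}\prod_{l=i}^{L-2}D(z_l),\qquad
A_f=\bigl\langle f\,\psi(Y-x^i\phi_{d_i})\,(\bar z_{i+d_i}-1)\bigr\rangle .\label{fhat}
\end{equation}
The average in $A_f$ runs only over the $N^{i+1}$ heads.

For example, let $f$ be the indicator of $\sigma_1=N$, which means that the next grain starts an avalanche. This is a function of $d_0$, so we may take $i=0$. With $\zeta=e^{2\pi\ii\beta}$, $\beta\in N^{-L}\Z$, the spectral line at frequency $\beta(1-\alpha)$ has intensity
\[
|\hat f|^2=\frac{\sin^2\pi\beta(1-\alpha)}{N^2\sin^2\pi\beta}\prod_{l=1}^{L-1}\frac{\sin^2\pi N\beta(1-\alpha^l)}{N^2\sin^2\pi\beta(1-\alpha^l)} .
\]
Here $\alpha$ may be replaced by any integer congruent to it modulo $N^L$.

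\subsection{A recursion in the time domain}

The sum over frequencies can be avoided. Put $\Gamma_n(W)=\E\max(\Delta_n(y,W),0)$. By Eq.~(\ref{step}), this function is determined by
\[
\Gamma_0(W)=\max(W(1),0),\qquad
\Gamma_{n+1}(a+xW)=\Bigl(1-\frac aN\Bigr)\Gamma_n(W)+\frac aN\,\Gamma_n(W+\phi),
\]
for $0\leq a<N$. The number of points with $Z\notin\cH$ and $Z+W\in\cH$ is $N^n\Gamma_n(W)$.

The indicator of label $d$ is $1_\cH(Z+\phi_{d+1})-1_\cH(Z+\phi_d)$. Multiply two such differences and sum over $Z$. The number of pairs of states $Z$, $Z+W$ with labels $d$, $d'$ is then found to be $N^n\Gamma^{dd'}_n(W)$, where
\[
\Gamma^{dd'}_n(W)=\Gamma_n(U+x^{d'})+\Gamma_n(U-x^d)-\Gamma_n(U)-\Gamma_n(U+x^{d'}-x^d)
\]
and $U=W+\phi_{d'}-\phi_d$. Splitting both states in Eq.~(\ref{evol}) into head and tail, we obtain
\begin{equation}
\langle g(0)f(t)\rangle=\frac1{N^{i+1}}\sum_{u=0}^t\sum_{\text{heads}}g(\sigma)f(\sigma')\,
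\Gamma^{d_id_i'}_{L-1-i}\Bigl(\frac{t-u\phi+Y-Y'}{x^i}\Bigr).\label{time}
\end{equation}
The inner sum is over pairs of heads for which the division is possible in $M$.

\section{Long time behavior of the correlations}

\subsection{Absence of a power law}

We first exhibit one strong spectral line of $\sigma_i$. Let $\ell(w)$ be the coefficient of $x^{N-2}$ when $w\in\Lambda\otimes\mathbb{Q}$ is written in the basis $1,\dots,x^{N-2}$. Lagrange interpolation gives $\ell(w)=\sum_\mu w(\mu)/Q'(\mu)$, so $\ell(x^{-j})=O(\rho^{-j})$. Also $\ell(x^{-1})=-1/N$. The relation $Nx^{-j}=x^{1-j}+\dots+x^{N-j}$ gives by induction
\begin{equation}
N^j\ell(x^{-j})\equiv-1\pmod N,\qquad j\geq1 .\label{den}
\end{equation}

Let $k<L$ be large, and take $\chi(w)=\exp(2\pi\ii\,\ell(x^{-k}w))$. This is a nontrivial character of $\Lambda/x^k\Lambda=\Z/N^k$, and hence of $\Z/N^L$. We have $\zeta=1+O(\rho^{-k})$ and $z_l=e^{\ii\theta_l}$, where
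\[
\theta_l=2\pi\,\ell\bigl(x^{-k}(1-x^{l+1})\bigr).
\]

Consider the factors $D(z_l)$ in Eq.~(\ref{fhat}).
\begin{enumerate}
\item For $l\geq k-1$ we have $z_l=\zeta$, and $|D(\zeta)|\geq1-C\rho^{-2k}$.
\item For $l=k-2$ we have $z_l=\zeta e^{2\pi\ii/N}$. Hence $|D(z_l)|/|1-\zeta|=|D(\zeta)|/|1-z_l|\geq|D(\zeta)|/2$.
\item For $l=k-1-j$ with $j\geq2$ we have $z_l=\zeta\exp(-2\pi\ii\,\ell(x^{-j}))$, so $|D(z_l)|\geq1-C\rho^{-2j}$. For each fixed $j$ the factor has a nonzero limit as $k\to\infty$, since Eq.~(\ref{den}) shows that $N\ell(x^{-j})$ is not an integer. The product of these factors is therefore bounded away from zero.
\end{enumerate}
It follows that
\begin{equation}
|\hat\sigma_i(\chi)|\geq c\,|A_{\sigma_i}|\exp(-CL\rho^{-2k}).\label{prod}
\end{equation}

The angles that enter $A_{\sigma_i}$ are $O(\rho^{-k})$, so
\[
A_{\sigma_i}=-\ii\langle\sigma_i\,\theta_{i+d_i}\rangle+O(\rho^{-2k}).
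\]
They satisfy $\theta_{-1}=0$ and $\theta_l=(\theta_{l+1}+\dots+\theta_{l+N})/N$. The rule that generates the heads then gives $\langle\theta_{j+d_j}\rangle=0$ for all $j\leq i$. When $\sigma_i<N$, the mean of $\sigma_i$ is $(N-1)/2$ whatever $d_i$ is. When $\sigma_i=N$, the mean of $\theta_{i+d_i}$ is $\theta_{i-1}$. Thus
\[
\langle\sigma_i\,\theta_{i+d_i}\rangle=\frac{N+1}2\,\pi_i\,\theta_{i-1},\qquad
\theta_{i-1}=2\pi\sum_\mu\frac{1-\mu^i}{Q'(\mu)}\,\mu^{-k},
\]
where $\pi_i>0$ is the probability that $\sigma_i=N$.

None of the coefficients in the last sum vanishes. The Vandermonde matrix of the $\mu^{-1}$ is invertible, so any $N-1$ consecutive values of $k$ include one with $|\theta_{i-1}|\geq c\rho^{-k}$. We choose such a $k$ with $\rho^{2k}$ comparable to $L$. Equation~(\ref{prod}) then gives $|\hat\sigma_i(\chi)|^2\geq c/L$ for all large $L$.

For $g=f$ all the weights in Eq.~(\ref{spec}) are nonnegative. Hence
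\[
\frac2T\sum_{0\leq t<T}|G^L_{\sigma_i\sigma_i}(t)|\geq\frac1{T^2}\sum_{0\leq t,t'<T}G^L_{\sigma_i\sigma_i}(t-t')\,\bar z_0^{\,t-t'}\geq|\hat\sigma_i(\chi)|^2\geq\frac cL .
\]
Take $L=\lceil C\ln T\rceil$, with $C$ so large that the error in Eq.~(\ref{conv}) is at most $1/T$ for all $t<T$. This proves the lower bound in Eq.~(\ref{main}).

\subsection{Decay in terms of the number of digits}

Let $V(W)$ be the least number of nonzero terms in a finite expansion $W=\sum a_kx^k$ in $\Lambda$ with $|a_k|<N$. Equation~(\ref{chain}) shows that $V([W]_k)\geq V(W)-k$. Also $V(xW)=V(W)$, since an expansion of $xW$ must have $a_0=0$. We shall prove that
\begin{equation}
|G_{gf}(t)|\leq C\bigl(1+V(W_t)\bigr)^{-\gamma},\qquad W_t=t-\lfloor t/N\rfloor\phi .\label{Vbound}
\end{equation}
The reason is that $\Delta(y,W)$ is widely spread when $V(W)$ is large. For ordinary integer bases the spreading of digit sum differences is well known \cite{digits}.

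Let $\nu_W$ be the distribution of $\Delta(y,W)$. The first step is the estimate
\begin{equation}
\sum_{j\in q\Z}|\nu_W(j+q)-\nu_W(j)|\leq C\bigl(1+V(W)\bigr)^{-1/2},\label{smooth}
\end{equation}
which we obtain by the standard device of extracting a Bernoulli part.

Fix $R$ and an $(R-1)$-cylinder on which $[\phi]_{R-1}=Q$. Let $W=a+xW'$ with $0<a<N$. Choose $\epsilon_1,\dots,\epsilon_{R-1}$ so that $\sum_{l=1}^{R-1}\epsilon_l\alpha^{l-1}+W'$ lies in that cylinder. By Eq.~(\ref{step}), the choices $\epsilon_0=0$ and $\epsilon_0=N-1$ give $[W]_1=W'$ and $[W]_1=W'+\phi$. By the addition rule, they give $[W]_R=W^*$ and $[W]_R=W^*+Q$ for some $W^*$.

Put $p=2N^{-R}$, and let $\omega$ be the uniform distribution on $\{0,q\}$. Since $\nu_W$ is the average of the $\nu_{[W]_R}$, we have
\[
\nu_W=p\;\omega*\nu_{W^*}+(1-p)\,\nu' .
\]
Here $\nu'$ is a mixture of distributions $\nu_{W''}$, and $V(W^*)$ and all $V(W'')$ are at least $V(W)-R$.

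If $W\neq0$ in $\Lambda$ is divisible by $x$, we first remove the powers of $x$, which changes neither $\nu_W$ nor $V(W)$. Induction on $r$ now shows that whenever $V(W)\geq rR$,
\[
\nu_W=\sum_{J=0}^r\binom rJp^J(1-p)^{r-J}\,\omega^{*J}*\nu^{(J)}
\]
for some probability distributions $\nu^{(J)}$. For $\omega^{*J}$ the sum in Eq.~(\ref{smooth}) is twice the largest binomial probability, which is at most $2(J+1)^{-1/2}$. Convolution does not increase this sum. The binomial mean of $(J+1)^{-1/2}$ is at most $(p(r+1))^{-1/2}$, and Eq.~(\ref{smooth}) follows.

The second step is that, for $\langle f\rangle=0$ and uniformly in $y$ and $j$,
\begin{equation}
\Bigl|\frac1J\sum_{l=0}^{J-1}F(y,j+lq)\Bigr|\leq CJ^{-\gamma}.\label{disc}
\end{equation}
The sum equals the sum of $f(y+u\phi)$ over at most $CJ$ consecutive values of $u$. Any $N^k$ consecutive values visit each $k$-cylinder once. Since $\E f=0$, property (R) bounds their contribution by $CN^ke^{-ck}$. The whole sum is therefore $O(Je^{-ck}+N^k)$, and we take $N^k$ comparable to $\sqrt J$.

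We now combine the two steps. Let $W=W_t$, $V=V(W)$ and $k=\lfloor V/2\rfloor$. We may assume that $V$ is large. The quantity $W(1)-\Delta(y,W)$ depends only on the image of $W$ in $\Lambda$. By Eq.~(\ref{coc}) it is a sum of $V$ terms, each distributed like $a-\Delta(y,a)$ for some $|a|<N$. These terms have finite absolute mean by Eq.~(\ref{abs}). As $0\leq W(1)<N$, we get $\E|\Delta(y,W)|\leq CV$, and so
\[
\Prob(|\Delta(y,W)|>V^2)\leq C/V .
\]

Choose one point in each $k$-cylinder, and let $y^*$ be the point chosen in the cylinder of $y$. For $|j|\leq V^2$, the value $F(y+W,j)$ is determined by $f$ and $1_K$ at the points $y+W+u\phi$ with $|u|\leq CV^2$. By (R), replacing $y$ by $y^*$ changes neither these values nor $g(y)$, except with probability $CV^2e^{-ck}$. Equation~(\ref{inf}) becomes
\[
G_{gf}(t)=\frac qN\,\E\bigl[g(y^*)\,F(y^*+W,\Delta(y,W))\bigr]+O(1/V).
\]

Given the first $k$ digits, $y^*$ is fixed and $\Delta(y,W)$ has distribution $\nu_{[W]_k}$, with $V([W]_k)\geq V/2$. By Eq.~(\ref{smooth}), adding $lq$ to the second argument of $F$ changes the conditional mean by at most $ClV^{-1/2}$. Averaging over $0\leq l<J$ and using Eq.~(\ref{disc}), we find
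\[
|G_{gf}(t)|\leq C\bigl(JV^{-1/2}+J^{-\gamma}+V^{-1}\bigr).
\]
The choice $J=\lceil V^{1/4}\rceil$ proves Eq.~(\ref{Vbound}).

It remains to count the times at which $V(W_t)$ is small. We have
\begin{equation}
xW_t=(x-1)t+W_t(1),\qquad 0\leq W_t(1)<N ,\label{Wt}
\end{equation}
so at most $N$ times have the same $W_t$ in $\Lambda$. For $t<T$, cut a shortest expansion of $W_t$ at position $k=\lceil\ln T/\ln\rho\rceil$. The upper part is $x^kB$ with $\|B\|\leq C$. The number of $t<T$ with $V(W_t)\leq\eta\ln T$ is thus at most
\[
C\sum_{j\leq\eta\ln T}\binom kj(2N)^j\leq C\sqrt T
\]
for a small enough $\eta>0$. At all other times $t<T$, Eq.~(\ref{Vbound}) gives $|G_{gf}(t)|\leq C(\ln T)^{-\gamma}$. This proves the upper bound in Eq.~(\ref{main}).

\subsection{The case $N\geq3$}

We show that $V(W_t)\to\infty$, adapting the method of Stewart \cite{Stewart} for integers written in two bases. Let $\hgt$ denote the absolute logarithmic height. We use the following case of Matveev's bound \cite{Matveev}. If $\beta_1,\beta_2$ are nonzero elements of a fixed number field, $k\geq2$ is an integer and $\beta_1^k\beta_2\neq1$, then
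\begin{equation}
\ln|\beta_1^k\beta_2-1|\geq-C\,(1+\hgt\beta_1)(1+\hgt\beta_2)\ln k ,\label{baker}
\end{equation}
where $C$ depends only on the field.

Let $\mu$ be a root of $Q$ with $|\mu|=\rho$. We first check that it is not real. By Eq.~(\ref{tri}), every root $\mu'$ obeys $|\mu'|^{N+1}\leq(N+1)|\mu'|+N$, with equality exactly when it is negative. The polynomial $r^{N+1}-(N+1)r-N$ has only one positive zero. So there is at most one negative root, and its modulus exceeds that of all the others. There is no positive root and there are $N-1\geq2$ roots in all, so $\mu$ is not real.

Next, $\mu/\bar\mu$ is not a root of unity. All conjugates of the algebraic integer $\mu$ have modulus greater than one, so some prime ideal of the splitting field divides $\mu$. If $\mu/\bar\mu$ were a root of unity, this ideal would also divide $\bar\mu$. It would then divide both $Q(0)=N$ and $Q'(0)=N-1$, which is impossible. By Kronecker's theorem, $\hgt(\mu/\bar\mu)>0$.

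By Eq.~(\ref{Wt}), $(x-1)t$ has an expansion $\sum a_kx^k$ in $\Lambda$ with $|a_k|<N$ and at most $V(W_t)+1$ nonzero terms. Let $t$ be large and put $\kappa=\lfloor\ln t/\ln\rho\rfloor$. Suppose that $a_k=0$ for $\kappa-b'\leq k<\kappa-b$, where $1\leq b<b'\leq\sqrt\kappa$. Write
\[
(x-1)t=A+x^{\kappa-b}B,\qquad A=\sum_{k<\kappa-b'}a_kx^k .
\]
At each root $\mu'$ we have $|A(\mu')|\leq C|\mu'|^{\kappa-b'}$, and therefore $|B(\mu')|\leq C\rho^b$. The algebraic integer $B(\mu)$ thus has height at most $Cb$. At $\mu$ itself,
\[
\frac{\mu^{\kappa-b}B(\mu)}{\mu-1}=t\,\bigl(1+O(\rho^{-b'})\bigr).
\]
If $b'$ exceeds a fixed constant, then $B(\mu)\neq0$, and we may divide this equation by its complex conjugate. We get
\[
\bigl|(\mu/\bar\mu)^{\kappa-b}\beta-1\bigr|\leq C\rho^{-b'},\qquad
\beta=\frac{(\bar\mu-1)B(\mu)}{(\mu-1)B(\bar\mu)},\qquad\hgt\beta\leq Cb .
\]
The left side is not zero. Otherwise $(\kappa-b)\hgt(\mu/\bar\mu)\leq Cb$, which is false for $b\leq\sqrt\kappa$ and large $t$. Equation~(\ref{baker}) now gives $b'\leq C_1b\ln\kappa$, with a constant $C_1\geq1$ that also covers the bounded values of $b'$.

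Put $\Theta=\lceil2C_1\ln\kappa\rceil$. Each of the disjoint intervals $[\kappa-\Theta^{r+1},\kappa-\Theta^r)$ with $r\geq0$ and $\Theta^{r+1}\leq\sqrt\kappa$ must contain a nonzero digit. Hence
\[
V(W_t)\geq c\,\frac{\ln\ln t}{\ln\ln\ln t}.
\]
Together with Eq.~(\ref{Vbound}), this proves Eq.~(\ref{mix}).

\subsection{The case $N=2$}

Here $\alpha=-2$, $q=3$ and $Q=1+\phi$. The linear map $W\mapsto(W(1)+2W(-2))/3$ sends $1$ to $1$ and $\phi$ to $0$, and these two elements form a basis of $M$. It sends $x^{2k}$ to $t_k$. We may therefore use $W=x^{2k}$ in Eq.~(\ref{inf}).

The variable $\Delta(y,x^{2k})$ is independent of the first $2k$ digits and is distributed like $\Delta(y,1)$. The latter lies between $0$ and $\Delta(y,\phi)\leq3$, is a multiple of 3, and has mean 1. So it equals $0$ with probability $2/3$ and $3$ with probability $1/3$.

The points $y$ and $y+x^{2k}$ lie in the same $2k$-cylinder. By (R), outside a set whose probability tends to zero, $F(y+x^{2k},j)=F(y,j)$ for $j=0,3$, and these values and $g(y)$ depend only on the first $2k$ digits. Hence
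\[
G_{gf}(t_k)\to\frac qN\,\E\Bigl[g(y)\Bigl(\tfrac23F(y,0)+\tfrac13F(y,3)\Bigr)\Bigr].
\]
Equation~(\ref{inf}) with $W=0$ and with $W=Q$ identifies the two terms and proves Eq.~(\ref{nomix}). For $g=f$ the limit is at least $G_{ff}(0)/3$, since $|G_{ff}(1)|\leq G_{ff}(0)$.

As an example take $f=g=\sigma_1$. The pair $(\sigma_1(0),\sigma_1(1))$ takes the values $(0,1)$, $(1,2)$, $(2,0)$ and $(2,2)$, each with probability $1/4$. So $G(0)=11/16$ and $G(1)=-1/16$. Along the times $3,11,43,171,\dots$ the correlation tends to $7/16$.

\section{Discussions}

The exact solution of Ref.~\cite{CLT} has been extended from equal times to arbitrary time separations, for every $N$. The limit cycle is the boundary of a region defined by a digit sum, and the time evolution is a translation followed by a projection onto that boundary.

This picture explains why the decay is so slow. Over a time $t$ the randomness that destroys correlations comes from the carries, and only $O(\ln t)$ digits typically take part. The averaged correlation therefore decays like a power of $\ln t$ rather than of $t$. By Eq.~(\ref{conv}), the bounds in Eq.~(\ref{main}) also hold in a finite system for $T\leq e^{cL}$.

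In the language of ergodic theory, the slopes of the infinite system form a weakly mixing process for every $N$, and this process is mixing exactly when $N\geq3$. The case $N=2$ resembles substitution systems, which are never mixing \cite{DK} and for which logarithmic rates of weak mixing are known \cite{rates}. For $N\geq3$ the time axis is a single direction in the lattice $\Lambda$ of rank $N-1$. Multiplication by $x$ rotates that direction by an irrational angle in the complex embedding given by $\mu$, and this prevents large times from having expansions with few nonzero digits.

We have not optimized the exponent $\gamma$. The exact order of the average in Eq.~(\ref{main}) remains to be determined, as does the best bound valid at all times for $N\geq3$.

\begin{thebibliography}{99}
\bibitem{BTW} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{Dhar} D. Dhar, Phys. Rev. Lett. {\bf 64}, 1613 (1990).
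\bibitem{Kad} L. P. Kadanoff, S. R. Nagel, L. Wu, and S.-M. Zhou, Phys. Rev. A {\bf 39}, 6524 (1989).
\bibitem{LLT} S.-C. Lee, N. Y. Liang, and W.-J. Tzeng, Phys. Rev. Lett. {\bf 67}, 1479 (1991); {\bf 68}, 1442(E) (1992).
\bibitem{LT} S.-C. Lee and W.-J. Tzeng, Phys. Rev. A {\bf 45}, 1253 (1992).
\bibitem{Speer} E. R. Speer, J. Stat. Phys. {\bf 71}, 61 (1993).
\bibitem{CCL} D. Chang, C.-S. Chin, and S.-C. Lee, Chin. J. Phys. {\bf 32}, 405 (1994).
\bibitem{CLT} D. Chang, S.-C. Lee, and W.-J. Tzeng, arXiv:cond-mat/9512165.
\bibitem{PR} K. Perrot and E. R\'emila, arXiv:1301.0997; arXiv:1312.4066; Theor. Comput. Sci. {\bf 846}, 1 (2020).
\bibitem{YRD} A. C. Yadav, R. Ramaswamy, and D. Dhar, arXiv:1203.5912.
\bibitem{Kov} B. Kov\'acs, Acta Math. Acad. Sci. Hungar. {\bf 37}, 405 (1981).
\bibitem{digits} J. B\'esineau, Acta Arith. {\bf 20}, 401 (1972); J. Emme and P. Hubert, arXiv:1605.06297; Y. Hosten, \'E. Janvresse, and T. de la Rue, arXiv:2111.05030.
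\bibitem{Stewart} C. L. Stewart, J. Reine Angew. Math. {\bf 319}, 63 (1980).
\bibitem{Matveev} E. M. Matveev, Izv. Math. {\bf 64}, 1217 (2000). See also Theorem 9.4 of Y. Bugeaud, M. Mignotte, and S. Siksek, Ann. of Math. {\bf 163}, 969 (2006).
\bibitem{DK} F. M. Dekking and M. Keane, Z. Wahrsch. Verw. Gebiete {\bf 42}, 23 (1978).
\bibitem{rates} N. Moll, arXiv:2308.00823; A. I. Bufetov, J. Marshall-Maldonado, and B. Solomyak, arXiv:2403.12657.
\end{thebibliography}
\end{document}
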